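\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{para}[Theorem]{}
\newtheorem*{defA}{Definitions A}
\newtheorem*{defB}{Definitions B}

\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\Ko}{\tilde K_0}
\newcommand{\bd}{\partial}

\title{Cell-dispensability by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a CW-space of finite type whose cohomology, with all local coefficients, vanishes in degrees $k,\dots,\ell$. We give a short proof of Hausmann's theorem that a class $w_k(X)\in\Ko(\Z\pi_1(X))$, which can take any value, is the only obstruction to removing the cells of these dimensions ($k\geq4$). The class is treated as the Euler characteristic of a truncated chain complex. The case $k=3$, also asserted by Hausmann, is equivalent to Wall's D(2) problem, to which counterexamples appeared in 2026; we show that it holds after adding $2$-spheres. The theorems on closed antisimple manifolds are then obtained without ends of spaces or Poincar\'e complexes.
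\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Fix integers $3\leq k\leq\ell$. Let $X$ be a connected CW-space of finite type, that is, a space homotopy equivalent to a connected CW-complex with finite skeleta. The following terms come from \cite{Hau}.

\begin{defA}\leavevmode
\begin{itemize}
\item[(1)] $X$ is \emph{$(k,\ell)$-cellfree} if this complex can be chosen to have no cells of dimension $k,\dots,\ell$.
\item[(2)] $X$ is \emph{(cohomology) silent in degree $j$} if $H^j(X;R)$ vanishes for all $\Z\pi_1(X)$-modules $R$, and \emph{$(k,\ell)$-silent} if this holds for $j=k,\dots,\ell$.
\end{itemize}
\end{defA}

The main theorem of \cite{Hau} has three parts. A $(k,\ell)$-silent space has a homotopy invariant $w_k(X)\in\Ko(\Z\pi_1(X))$; this invariant is zero exactly when $X$ is $(k,\ell)$-cellfree; and it takes every value. These are Proposition~\ref{Pinv}, Theorem~\ref{Tmain} and Theorem~\ref{Treal} below. Their proofs use only the theorems of Hurewicz and Whitehead and elementary homological algebra.

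We prove the first and third parts for $k\geq3$, and the second for $k\geq4$. In \cite{Hau} the second part is also stated for $k=3$, but the $2$-complex built in its proof need not have the right fundamental group. We show that this case is equivalent to a positive answer to Wall's D(2) problem (Proposition~\ref{Pthree}). According to the preprints \cite{OAI,BBMN,Iv}, it is therefore false. In its place we prove that $w_3(X)=0$ if and only if the wedge of $X$ with finitely many $2$-spheres is $(3,\ell)$-cellfree. None of our proofs uses these preprints.

Hausmann defines $w_k(X)$ from a map of a finite $(k-1)$-complex to $X$, and compares two such maps using fibrations and obstruction theory. Here a single cocycle shows that the canonical truncation of the chain complex of $\tilde X$ is projective. Its Euler characteristic is $w_k(X)$, and invariance holds because truncation is a functor. Cells are then removed as in \cite{Hau} and \cite{Wa1}, by killing a free relative homotopy module. The same killing lemma gives the realization theorem, in place of the inductive lifting of projectors in \cite[\S2.3]{Hau}.

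Section~\ref{Sman}, which is not needed for the main theorem, concerns manifolds.

\begin{defB}
Let $M$ be a closed connected smooth manifold of dimension $n\geq2k$.
\begin{itemize}
\item[(1)] $M$ is \emph{$k$-antisimple} if it can be built without handles of index $k,\dots,n-k$.
\item[(2)] $M$ is \emph{cohomology $k$-antisimple} if it is $(k,n-k)$-silent.
\end{itemize}
\end{defB}

We prove Hausmann's duality, handle, realization and cobordism theorems for such manifolds; the handle theorem needs the same correction when $k=3$. In \cite{Hau} the last two rest on tame ends, finitely dominated Poincar\'e spaces, Spivak classes and the geometric projective surgery of Pedersen and Ranicki. We get them by repeating the proof of Theorem~\ref{Treal} with handles, and then using classical surgery. The product formula, the realization by Poincar\'e spaces and \S4 of \cite{Hau} are not treated.

Several ideas used here are older. The killing procedure, the infinite complex $L$ of Theorem~\ref{Treal} and Euler characteristics in $\Ko$ are due to Wall \cite{Wa1,Wa2}; $L$ also occurs in \cite{Hau}. Cutting a projective chain complex at a gap is used by Weinberger for antisimple manifolds \cite{We}, and is studied in triangulated categories by Bondarko \cite{Bo}. The stable statement for $k=3$ extends a theorem of Cohen on D(2) complexes (\cite{Co}; see also \cite{Ham}). The induction in Lemma~\ref{Lhandles} follows Siebenmann's method of improving neighborhoods of infinity \cite{Si}.

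\section{Silent complexes}

\subsection{Preliminaries}

\begin{para}\emph{Conventions.}
Spaces are connected, and maps induce isomorphisms of fundamental groups, by which these are identified with one group $\pi$. Set $\La=\Z\pi$. The cellular chain complex $C(X)$ and the homology modules $H_j(X)$, $H_j(f)$ are always those of the \emph{universal covers}. By the Hurewicz theorem, for $n\geq2$, a map $f$ is $(n-1)$-connected if and only if $H_j(f)=0$ for $j<n$, and then $\pi_n(f)\cong H_n(f)$.

Chain complexes are bounded below, and $B_j\subset Z_j\subset C_j$ denote boundaries and cycles. We write $P[j]$ for the module $P$ placed in degree $j$, and f.g.\ for finitely generated.
\end{para}

\begin{para}\label{trunc}\emph{Truncation.}
A bounded complex $A$ of f.g.\ projective modules has an Euler characteristic $\chi(A)=\sum(-1)^j[A_j]\in\Ko(\La)$. It vanishes on acyclic complexes. Hence, by the mapping cone, it is preserved by homology equivalences. For any chain complex $C$, put
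$$\tau_kC=\big(C_{k-1}/B_{k-1}\to C_{k-2}\to C_{k-3}\to\cdots\big).$$
This is a functor of $C$. Its homology is $H_j(C)$ for $j<k$ and zero for $j\geq k$.
\end{para}

\begin{Lemma}\label{Lkill}
Let $f\colon K\to X$ be $(n-1)$-connected, with $K$ finite and $n\geq2$. Assume that $C(X)$ is chain equivalent to a complex of f.g.\ projective modules.
\begin{itemize}
\item[(a)] $H_n(f)$ is f.g. Attaching $n$-cells to $K$ along generators extends $f$ to an $n$-connected map $f'\colon K'\to X$. If the generators form a basis, then $H_j(f')\cong H_j(f)$ for all $j>n$.
\item[(b)] $f$ extends to a homotopy equivalence after attaching to $K$ finitely many cells in each dimension $\geq n$.
\end{itemize}
\end{Lemma}

\begin{proof}
The cone of $C(K)\to C(X)$ is equivalent to a complex $D$ of f.g.\ projectives which is exact below degree $n$. The $n$-cycles of $D$ are thus a direct summand of $D_n$, so $H_n(f)=\pi_n(f)$ is f.g. The rest of (a) is the exact sequence
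$$H_j(K',K)\to H_j(f)\to H_j(f')\to H_{j-1}(K',K)\to H_{j-1}(f),$$
in which $H_*(K',K)$ is the free module on the generators, placed in degree $n$. For (b), iterate (a) and apply Whitehead's theorem.
\end{proof}

\subsection{The obstruction}

Let $X$ be a complex with finite skeleta and let $C=C(X)$.

\begin{Lemma}\label{Lcocycle}
If $X$ is silent in degree $j$, then $H_j(X)=0$ and $B_{j-1}$ is a direct summand of $C_{j-1}$.
\end{Lemma}

\begin{proof}
The projection $C_j\to C_j/B_j$ is a cocycle, so it equals $s\circ\bd$ for some $s\colon C_{j-1}\to C_j/B_j$. Then $s$ is a left inverse of $\bd\colon C_j/B_j\to C_{j-1}$, whose kernel is $H_j(X)$ and whose image is $B_{j-1}$.
\end{proof}

If $X$ is silent in degree $k$, the modules of $\tau_kC$ are therefore f.g.\ projective. We define
\begin{equation}\label{defw}
w_k(X)=\chi(\tau_kC)=(-1)^{k-1}[C_{k-1}/B_{k-1}]=(-1)^k[B_{k-1}].
\end{equation}

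\begin{Proposition}\label{Pinv}
A $k$-connected map between complexes with finite skeleta, both silent in degree $k$, preserves $w_k$. In particular $w_k$ is a homotopy invariant, defined for CW-spaces of finite type which are silent in degree $k$.
\end{Proposition}

\begin{proof}
Such a map induces a homology equivalence of the truncations.
\end{proof}

\begin{Theorem}\label{Tmain}
Let $4\leq k\leq\ell$. A connected CW-space $X$ of finite type is $(k,\ell)$-cellfree if and only if it is $(k,\ell)$-silent and $w_k(X)=0$.
\end{Theorem}

\begin{proof}
A complex without cells of dimension $k,\dots,\ell$ is $(k,\ell)$-silent and has $B_{k-1}=0$.

Conversely, let $X$ be a $(k,\ell)$-silent complex with finite skeleta and $w_k(X)=0$. Then $T=C_{k-1}/B_{k-1}$ is stably free. Wedging $X$ with a disk $D^{k-1}=e^0\cup e^{k-2}\cup e^{k-1}$ adds a summand $\La$ to $T$, so we may take $T$ to be free. Since $k\geq4$, the inclusion $f\colon X^{k-2}\to X$ is an isomorphism on $\pi_1$. We have $H_{k-1}(f)=T$, and $H_j(f)=H_j(X)=0$ for $k\leq j\leq\ell$ by Lemma~\ref{Lcocycle}. By Lemma~\ref{Lkill}(a), attaching $(k-1)$-cells along a basis of $T$ makes $f$ an $\ell$-connected map. By Lemma~\ref{Lkill}(b), cells of dimension $>\ell$, finitely many in each dimension, turn it into a homotopy equivalence.
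\end{proof}

\begin{Remark}
The class \eqref{defw} is the one of \cite{Hau}, defined there as $(-1)^k[\pi_k(\varphi)]$ for a $(k-1)$-connected map $\varphi\colon K\to X$ from a finite $(k-1)$-complex. Indeed, the cone of $C(K)\to\tau_kC$ has Euler characteristic $w_k(X)$. Its only homology lies in its top degree $k$ and equals $\ker(H_{k-1}(K)\to H_{k-1}(X))$. This is $\pi_k(\varphi)$, because $H_k(X)=0$.
\end{Remark}

\subsection{Realization of the obstruction}

\begin{Theorem}\label{Treal}
Let $3\leq k\leq\ell$, let $Y$ be a finite connected complex of dimension $<k$ with fundamental group $\pi$, and let $x\in\Ko(\Z\pi)$. There is a finite $(k,\ell)$-silent complex $X\supset Y$ of dimension $\leq\ell+1$, with a $(k-1)$-connected retraction onto $Y$, such that $w_k(X)=x$.
\end{Theorem}

Every finitely presented group is allowed, since $Y$ may be a presentation complex.

\begin{proof}
Write $x=(-1)^{k-1}[P]$ and let $F$ be free of countably infinite rank. By Eilenberg's swindle $F\cong P\oplus F$, so there is a split injection $u\colon F\to F$ with cokernel $P$. Wedge $Y$ with one $(k-1)$-sphere for each basis element of $F$. Then attach $k$-cells along the $\La$-linear combinations of these spheres prescribed by $u$. The resulting complex $L$ retracts onto $Y$ by collapsing the spheres. This retraction is $(k-1)$-connected, since $(L,Y)$ is $(k-2)$-connected. Moreover,
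$$C(L)=C(Y)\oplus(F\xrightarrow{\,u\,}F)\simeq C(Y)\oplus P[k-1].$$
By Lemma~\ref{Lkill}(b), $L$ is equivalent relative to $Y$ to a complex with finite skeleta. By the formula, this complex is silent in all degrees $\geq k$ and has $w_k=x$. Its $(\ell+1)$-skeleton is the required $X$.
\end{proof}

\begin{Remark}
In \cite{Hau} a reference map to $Y$ is required to be $k$-connected. By Proposition~\ref{Pinv}, this would force $x=w_k(Y)=0$. The maps actually constructed there are $(k-1)$-connected and have a homotopy section, like those of Theorems~\ref{Treal} and~\ref{TrealM}.
\end{Remark}

\subsection{Relationship with Wall's D(2) problem}

A \emph{D(2) complex} is a finite complex of dimension $\leq3$ for which $\bd\colon C_3\to C_2$ is split injective. The D(2) problem asks whether it must be homotopy equivalent to a finite $2$-complex. Let $sS^2$ denote a wedge of $s$ two-spheres.

\begin{Proposition}\label{Pthree}
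Let $\ell\geq3$.
\begin{itemize}
\item[(a)] A $(3,\ell)$-silent space $X$ of finite type has $w_3(X)=0$ if and only if $X\vee sS^2$ is $(3,\ell)$-cellfree for some $s$.
\item[(b)] The statement of Theorem~\ref{Tmain} holds for $k=3$ and all spaces with fundamental group $\pi$ if and only if every D(2) complex with fundamental group $\pi$ is homotopy equivalent to a finite $2$-complex.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Adding $2$-spheres does not change $B_2$, which gives one implication. Suppose that $w_3(X)=0$. After wedging $X$ with $3$-disks, $B_2$ is free, say of rank $s$. By Lemma~\ref{Lcocycle}, some $\rho\colon C_2\to\La^s$ is bijective on $B_2$. Modify the inclusion $X^2\to X\vee sS^2$ on each $2$-cell $e$ by the element $\rho(e)\in\La^s\subset\pi_2(X\vee sS^2)$. On $H_2$ the new map is the isomorphism
$$Z_2\to Z_2/B_2\oplus\La^s,\qquad z\mapsto([z],\rho(z)).$$
It is thus $\ell$-connected by Lemma~\ref{Lcocycle}, and Lemma~\ref{Lkill}(b) applies.

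(b) Let $X$ be as above, with $B_2$ free. Attach $3$-cells to $X^2$ along a basis of $H_3(X,X^2)=C_3/B_3\cong B_2$. This gives a D(2) complex with an $\ell$-connected map to $X$. If it is equivalent to a finite $2$-complex, then $X$ is $(3,\ell)$-cellfree by Lemma~\ref{Lkill}(b).

Conversely, a D(2) complex is silent in all degrees $\geq3$, and has $w_3=0$ since $B_2\cong C_3$. Suppose that it is equivalent to a complex $X'$ with finite skeleta and no $3$-cells. The inclusion of the $2$-skeleton of $X'$ is then an isomorphism on $\pi_1$ and on all $H_j$, hence a homotopy equivalence.
\end{proof}

\section{Antisimple manifolds}\label{Sman}

In this section $n\geq2k\geq6$. The involution $*$ on $\Ko(\La)$ is given by dual modules, twisted by the orientation character. A map between manifolds is \emph{normal} if it is covered by a map of stable normal bundles.

\subsection{Preliminaries}

\begin{para}\label{tools}\emph{Handles and embeddings.}
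Besides general position, regular neighborhoods and the s-cobordism theorem, we use the following classical facts.
\begin{itemize}
\item[(1)] An h-cobordism of dimension $\geq6$ can be built with handles of index $2$ and $3$ \cite{Ke}. A compact $2m$-manifold $Z$, $m\geq4$, with $(Z,\bd Z)$ $(m-1)$-connected can be built with handles of index $\leq m$ \cite{Wa4}.
\item[(2)] Let $V$ be a PL manifold, possibly noncompact, and let $q\leq\dim V-3$. If $(V,\bd V)$ is $(q-1)$-connected, every element of $\pi_q(V,\bd V)$ is represented by a properly embedded disk \cite[Chapter~VIII]{Hu}.
\item[(3)] Let $Y$ be a finite complex of dimension $<k$ with a stable vector bundle $\eta$. In each dimension $>2k$ there is a \emph{thickening} of $(Y,\eta)$: a compact manifold $N\simeq Y$ with stable normal bundle $\eta$ and $\pi_1(\bd N)\cong\pi_1(N)$ \cite[\S5]{Wa3}.
\end{itemize}
\end{para}

\begin{para}\label{forms}\emph{Quadratic forms.}
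Consider the Tate group
$$\hat H^{n+1}=\{x\in\Ko(\La)\mid x=(-1)^{n+1}x^*\}\big/\{y+(-1)^{n+1}y^*\},$$
which is annihilated by $2$. It lies in the exact sequence \cite[Theorem~4.3]{Ra1}
$$L^p_{n+1}(\La)\to\hat H^{n+1}\xrightarrow{\ \delta\ }L^h_n(\La).$$
For $n$ odd, the first map sends a nonsingular quadratic form on a f.g.\ projective module to the class of that module. For $n$ even, $\delta$ sends $[Q]$ to the hyperbolic form on the stably free module $Q\oplus Q^*$.
\end{para}

\begin{para}\label{split}\emph{Splitting at the gap.}
Let $X$ be a finite $(k,\ell)$-silent complex. By Lemma~\ref{Lcocycle}, $C(X)$ is the direct sum of $A=\tau_kC(X)$ and of $(\cdots\to C_k\to B_{k-1})$. The latter is projective and exact in degrees $\leq\ell$. Hence
$$C(X)\simeq A\oplus A',\qquad\chi(A)=-\chi(A')=w_k(X),$$
where $A$ and $A'$ are bounded complexes of f.g.\ projectives, lying in degrees $<k$ and $>\ell$ respectively.
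\end{para}

\subsection{Duality and removal of handles}

\begin{Proposition}\label{Phandle}
Let $M$ be a cohomology $k$-antisimple $n$-manifold.
\begin{itemize}
\item[(a)] $w_k(M)=(-1)^{n+1}w_k(M)^*$.
\item[(b)] For $k\geq4$, $w_k(M)=0$ if and only if $M$ is $k$-antisimple.
\item[(c)] For $k=3$, $w_3(M)=0$ if and only if $M\,\#\,s(S^2\times S^{n-2})$ is $3$-antisimple for some $s$.
\end{itemize}
\end{Proposition}

\begin{proof}
Apply $\tau_k$ to the Poincar\'e duality equivalence $A\oplus A'\simeq(A')^{n-*}\oplus A^{n-*}$. This gives $\chi(A)=(-1)^n\chi(A')^*$, which is (a).

In (b) and (c) the geometric conditions clearly imply $w_k(M)=0$. Suppose that $w_k(M)=0$. For $k\geq4$, Theorem~\ref{Tmain} gives an $(n-k)$-connected map $K\to M$ from a finite polyhedron of dimension $<k$. For $k=3$, Proposition~\ref{Pthree}(a), applied to the punctured manifold $M_\circ$, gives such a map once $M$ is replaced by $M\,\#\,s(S^2\times S^{n-2})$. Indeed, this manifold arises from $M_\circ\vee sS^2$ by attaching cells of dimension $\geq n-2$.

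Embed $K$ by general position, with regular neighborhood $N$ and closed complement $E$. The pair $(M,E)$ is $(n-k)$-connected, so $K\to M$ deforms to a map $g\colon K\to E$ which is an isomorphism on $\pi_1$ and on $H_j$ for $j<k$. For $j\geq k$, duality gives $H_j(E)\cong H^{n-j}(M,N;\La)=0$. So $g$ is a homotopy equivalence. Embedding $g$ in turn, we see that $M$ consists of two regular neighborhoods of $K$ joined by an h-cobordism (compare \cite[\S4]{Hau}). The neighborhoods have handles of index $<k$, so (b) follows from \ref{tools}(1).

For $k=3$, represent the negative of the torsion of $g$ by a matrix in $GL_t(\La)$. A connected sum with $t$ more copies of $S^2\times S^{n-2}$, made at a point of $\bd N$, adds $t$ boundary summands $S^2\times D^{n-2}$ to both $N$ and $E$. Precompose $g\vee\mathrm{id}$ with the self-equivalence of $K\vee tS^2$ given by the matrix. The result is a simple equivalence, so the h-cobordism is now a product.
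\end{proof}

\begin{Remark}
Let $X$ be a D(2) complex and let $M$ bound a regular neighborhood of $X$ in $\mathbb R^{n+1}$. By duality, $M\to X$ is $(n-2)$-connected, so $M$ is cohomology $3$-antisimple with $w_3(M)=0$. If $M$ is $3$-antisimple, the union of its handles of index $\leq2$ is equivalent to $X$. Thus any counterexample to the D(2) problem shows that $s$ cannot always be $0$ in (c).
\end{Remark}

\subsection{Realization by manifolds}

\begin{Lemma}\label{Lhandles}
Let $M$ be a closed connected $n$-manifold, let $P$ be a f.g.\ projective $\La$-module and let $k\leq d\leq n-2$. There are a manifold $U$ with $\bd U=M$ and a compact cobordism $(W,M,M')$ in $U$, all with fundamental group $\pi$, such that:
\begin{itemize}
\item[(a)] there is a normal retraction $U\to M$, and $C(U,M)\simeq P[k-1]$;
\item[(b)] $H_*(U,W)=Q[d+1]$ and $C(W,M)\simeq P[k-1]\oplus Q[d]$ for some f.g.\ projective module $Q$.
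\end{itemize}
\end{Lemma}

\begin{proof}
Repeat the construction of $L$ in Theorem~\ref{Treal}, starting from $M\times[0,1]$ and using handles for cells. Attach them one at a time, with collars in between, each $k$-handle coming after the finitely many $(k-1)$-handles that it involves. The attaching spheres have dimension $<n/2$ and are null-homotopic in $M$. By surgery below the middle dimension \cite[Chapter~1]{Wa5}, they can be embedded and framed so that the normal retraction extends. The union is $U$.

Triangulate $U$. For $k-2\leq j\leq d$ we find $W_j\subset U$, made of a collar of $M$ and finitely many PL handles of index $k-1,\dots,j$, such that $H_*(U,W_j)$ is a f.g.\ projective module placed in degree $j+1$. The collar itself serves as $W_{k-2}$.

Given $W_j$, let $V$ be its closed complement. The handles of $W_j$ have index $\geq2$ and their duals have index $\geq3$. So $W_j$, $\bd V$ and, by van Kampen's theorem, $V$ have fundamental group $\pi$. By excision, $(V,\bd V)$ is $j$-connected and $\pi_{j+1}(V,\bd V)=H_{j+1}(U,W_j)$. If $j<d$, then \ref{tools}(2) represents any element of this module by an embedded disk, whose neighborhood we add to $W_j$ as a handle. The new complement has the same connectivity, so we can treat a finite set of generators in turn. For the resulting $W_{j+1}$, the homology $H_*(U,W_{j+1})$ lies in degree $j+2$. There it is the kernel of a surjection from a f.g.\ free module onto a projective one, so it is f.g.\ projective.

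Let $W$ be a smooth regular neighborhood of $W_d$ \cite{Hi}. The sequence of the triple $(U,W,M)$ gives $H_*(W,M)=P[k-1]\oplus Q[d]$. A projective complex with projective homology is equivalent to its homology, which proves (b).
\end{proof}

\begin{Theorem}\label{TrealM}
Let $Y$ be a finite connected complex of dimension $<k$, with a stable vector bundle $\eta$ defining the orientation character. Let $x\in\Ko(\La)$ satisfy $x=(-1)^{n+1}x^*$ and $\delta[x]=0$. Then there is a cohomology $k$-antisimple $n$-manifold $M$ with a $(k-1)$-connected map $q\colon M\to Y$, such that $q$ has a homotopy section, $q^*\eta$ is the stable normal bundle of $M$, and $w_k(M)=x$.
\end{Theorem}

\begin{proof}
Write $x=(-1)^{k-1}[P]$ and $m=\lceil n/2\rceil$. If $n$ is even, take an $(n+1)$-dimensional thickening $N$ of $(Y,\eta)$, apply Lemma~\ref{Lhandles} to $\bd N$ with $d=m$, and set $Z=N\cup W$ and $L=N\cup U$. If $n$ is odd, so that $m>k$, do the same with $\dim N=n$ and multiply $Z$ and $L$ by $[0,1]$. In both cases $\dim Z=n+1$ and
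$$C(L)\simeq C(Y)\oplus P[k-1],\qquad C(Z)\simeq C(L)\oplus Q[m].$$
As $Z$ is compact, $[Q]=\pm x$. By duality,
\begin{equation}\label{relZ}
H_*(Z,\bd Z)=Q^*[n+1-m]\quad\text{in degrees }\leq n-k+1.
\end{equation}

It is enough to find a closed $n$-manifold $M$ and a normal map $M\to L$ which is an isomorphism on $\pi_1$ and on $H_j$ for $j\leq n-k$. Such a map is $(n-k+1)$-connected, as $H_{n-k+1}(L)=0$. Therefore $M$ is $(k,n-k)$-silent, $w_k(M)=w_k(L)=x$, and $Y\to L$ lifts to $M$. The map $q$ is the composite $M\to L\to Y$.

\smallskip\noindent\emph{Case 1: $n=2m$.}
By \eqref{relZ} and the triple $(L,Z,\bd Z)$, the inclusion $\bd Z\to L$ has the required property except in degree $m$. There, $G=H_m(\bd Z)=\pi_{m+1}(L,\bd Z)$ lies in an exact sequence
$$0\to Q^*\to G\to Q\to0.$$
Elements of $G$ determine framed immersed spheres, whose intersections and self-intersections give a quadratic form \cite[Theorems~1.1 and~5.2]{Wa5}. The spheres from $Q^*=\pi_{m+1}(Z,\bd Z)$ bound framed immersed disks in $Z$, whose double arcs pair off the intersection points. So the form vanishes on $Q^*$. It pairs $Q^*$ perfectly with $Q$, by duality in $Z$. It is therefore hyperbolic on $Q\oplus Q^*$, and represents $\delta[x]=0$.

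After connected sums with $S^m\times S^m$, the form is thus hyperbolic on a free module. A basis of a Lagrangian is represented by disjoint framed spheres \cite[Chapter~5]{Wa5}. Since they have dual classes, surgery on them kills $H_m$ and changes neither $\pi_1$ nor the other homology. This produces $M$.

\smallskip\noindent\emph{Case 2: $n=2m-1$.}
Since $Z$ is a product with an interval, the intersection form on $H_m(Z)=Q$ is zero. We shall make it nonsingular.

By \ref{forms}, some f.g.\ projective module with the same Tate class as $Q$ carries a nonsingular $(-1)^m$-quadratic form $\psi$. After adding hyperbolic forms on projective modules, we may assume that this module is $Q\oplus\La^a$. Adding $a$ boundary summands $S^m\times D^m$ to $Z$, mapped trivially to $L$, we may assume that it is $Q$.

By \eqref{relZ} and \ref{tools}(1), $Z$ is built with handles of index $\leq m$. Let $(h_i)$ be the basis of $C_m(Z)$ given by the $m$-handles. The chain map $C(Z)\to Q[m]$ gives a retraction $\rho$ of $C_m(Z)$ onto the module $Q$ of $m$-cycles. Wall's plumbing realizes any quadratic form on a f.g.\ free module, singular or not, by attaching $m$-handles to a collar of $\bd Z$ along null-homotopic spheres, in such a way that the normal map extends (\cite[proof of Theorem~5.8]{Wa5}, \cite[Chapter~11]{Ra2}). Apply it to $\rho^*\psi$. The new handles give cycles $z_i$, orthogonal to $H_m(Z)$, whose intersection numbers are those of the elements $\rho(h_i)$ under $\psi$.

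Slide handles to obtain the basis $(h_i+z_i,\,z_i)$, and discard the handles $z_i$. Since $\bd z_i=0$, the resulting manifold $Z'$ has the same chain complex as $Z$, and $Z'\to L$ is an isomorphism on $H_j$ for $j<m$. A cycle $\sum a_ih_i\in Q$ has become $\sum a_i(h_i+z_i)$, so the intersection form of $Z'$ is that of $\psi$. Thus $H_m(Z')\to H_m(Z',\bd Z')$ is bijective. By \eqref{relZ} for $Z'$ and the sequence of the pair, $M=\bd Z'$ is as required.
\end{proof}

\subsection{Cobordisms}

A cobordism $(W,M,M')$ between closed connected $n$-manifolds is \emph{cohomology $k$-antisimple} if $W$, $M$ and $M'$ are $(k,n-k)$-silent and both inclusions are isomorphisms on $\pi_j$ for $j\leq k-2$.

\begin{Lemma}\label{Lcob}
For such a cobordism, put $y=w_k(W)-w_k(M)$. Then
$$w_k(M')=w_k(M)+y+(-1)^{n+1}y^*.$$
\end{Lemma}

\begin{proof}
For degree reasons, $C(M)\to C(W)$ respects the splittings of \ref{split}. Taking cones gives $C(W,M)\simeq D\oplus D'$, with $D$ in degrees $\leq k$, $D'$ in degrees $>n-k$, and $\chi(D)=-\chi(D')=y$. In the same way $C(W,M')\simeq E\oplus E'$, with $\chi(E)=w_k(W)-w_k(M')$. Apply $\tau_{k+1}$ to the duality equivalence $E\oplus E'\simeq(D')^{n+1-*}\oplus D^{n+1-*}$. This gives $\chi(E)=(-1)^{n+1}\chi(D')^*=(-1)^ny^*$, and the formula follows.
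\end{proof}

\begin{Theorem}
A cohomology $k$-antisimple $n$-manifold $M$ is joined to a $k$-antisimple manifold by a cohomology $k$-antisimple cobordism if and only if $[w_k(M)]=0$ in $\hat H^{n+1}$.
\end{Theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{Lcob}. Conversely, suppose that $w_k(M)+y+(-1)^{n+1}y^*=0$, and write $y=(-1)^{k-1}[P]$. Take $(W,M,M')$ from Lemma~\ref{Lhandles} with $d=n-k+1$. As $W$ retracts onto $M$, the inclusion of $M$ is an isomorphism on $\pi_j$ for $j\leq k-2$, and
$$C(W)\simeq C(M)\oplus P[k-1]\oplus Q[n-k+1].$$
So $W$ is $(k,n-k)$-silent and $w_k(W)=w_k(M)+y$. By duality,
$$C(W,M')\simeq Q^*[k]\oplus P^*[n-k+2].$$
Hence $(W,M')$ is $(k-1)$-connected. The exact sequence
$$H^j(W;R)\to H^j(M';R)\to H^{j+1}(W,M';R)$$
shows that $M'$ is $(k,n-k)$-silent, and Lemma~\ref{Lcob} gives $w_k(M')=0$.

If $k\geq4$, then $M'$ is $k$-antisimple by Proposition~\ref{Phandle}(b). If $k=3$, add boundary summands $S^2\times D^{n-1}$ to $W$ along $M'$. The cobordism remains cohomology $3$-antisimple, and Proposition~\ref{Phandle}(c) applies.
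\end{proof}

\end{document}
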